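\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sh}{\mathfrak h}
\newcommand{\sE}{\mathsf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
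\newcommand{\vc}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[Virtual cycles and adjoint divisors]{Virtual cycles of perfect complexes\\ and the Hilbert schemes of adjoint divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study virtual cycles on the Hilbert scheme of divisors of a nonsingular complex projective variety of any dimension. For the canonical class, and more generally for $K_X+L$ with $L$ semiample, we prove that they are invariant under all smooth projective deformations of $(X,L)$. The proof rests on a normal form for the Fourier--Mukai transform of $\omega_X\otimes L$. On the wonderful blow up of the Picard variety along the cohomology jump loci, every differential becomes diagonal, with monomial entries determined by the dimensions of the cohomology groups. We deduce that the irreducible components of the paracanonical system deform with $X$. When the higher jump loci are finite, we evaluate the refined cycles in terms of Hodge numbers, extending the formula for the Seiberg--Witten invariant of the canonical class of a surface.
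\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a nonsingular complex projective variety of dimension $n$, and let $X_\beta$ be the Hilbert scheme of effective divisors of class $\beta$. For $n=2$ it has a perfect obstruction theory, whose virtual cycle computes the Seiberg--Witten invariants \cite{DKO,CK}. For $n\ge3$ the higher cohomology of the normal bundle of a divisor stands in the way. What survives is the description of $X_\beta$, used for surfaces in \cite{GT}, in terms of the $(n+1)$-term complex
$$\sE_\beta:=R\pi_*\cP_\beta\qquad\text{over}\quad \Pic_\beta(X),$$
where $\cP_\beta$ is a Poincar\'e bundle. Dominguez and Gholampour \cite{DG} attach virtual cycles to a 3-term complex by blowing up the base until the complex breaks into 2-term pieces. They point out that longer complexes can be treated in the same way, and they propose to apply this to divisors on threefolds. In Section \ref{sec:cycles} we carry out the extension, which gives classes
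$$\vc{X_\beta}_k\in A_{q-1+h^0-h^1-k}(X_\beta),\qquad k\ge0 .$$
Here $q=h^1(\cO_X)$ and $h^i$ is the generic rank of the $i$-th cohomology sheaf of $\sE_\beta$.

The real difficulty is deformation invariance. In a family, the blow up can acquire extra components over a special fiber, and these produce correction terms (cf. \cite[Section 3.3]{DG}). For the canonical class of a surface this does not happen, because the center is a single reduced point (cf. \cite[Section 5.2]{DG}). In higher dimension one must blow up determinantal ideals supported on the Green--Lazarsfeld loci. These loci can have positive dimension and meet each other, and the equations of the ideals, which come from the cup product, vary with the moduli of $X$.

In this paper we find the blow up explicitly and show that the correction terms vanish in every dimension, without any assumption on the Albanese map. We call $\beta$ an \emph{adjoint class} if $\beta=c_1(\omega_X\otimes L)$ with $L$ semiample. The main example is $L=\cO_X$.

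\begin{theorem}[Deformation invariance]\label{thm:A}
Let $\cX\to C$ be a smooth projective family of varieties over a nonsingular curve, let $\cL$ be a relatively semiample line bundle, and let $\beta$ be the corresponding adjoint class of the fibers. For every $k\ge0$ there is, \'etale locally on $C$, a Chow class on the relative Hilbert scheme of divisors whose Gysin restriction to each fiber is $\vc{X_{t,\beta}}_k$.
\end{theorem}

In particular, integrals against $\vc{X_{t,\beta}}_k$ of the tautological hyperplane class and of locally constant classes from the Picard variety do not depend on $t$. If $\omega_{\cX/C}$ is relatively semiample, this covers all positive multiples of the canonical class. We make no such claim for arbitrary $\beta$, for which even $h^0-h^1$ can jump in a family.

\subsection{Normal form}
Let $\beta$ be adjoint, and identify $\Pic_\beta(X)$ with $A:=\Pic^0(X)$. By Green and Lazarsfeld \cite{GL}, the loci where the cohomology of $\omega_X\otimes L\otimes P$ jumps are unions of translates of abelian subvarieties. They generate a finite arrangement $\fA$ of such translates, with $A\in\fA$ (cf. Definition \ref{def:adapted}). For $W\in\fA$, let $h^j_W:=h^j(X,\omega_X\otimes L\otimes P)$ for a general $P\in W$, and put
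\begin{equation}\label{eq:e}
e_i(W):=\sum_{j\le i}(-1)^{i-j}\big(h^j_W-h^j_A\big).
\end{equation}
Let $\nu\colon Y\to A$ be the wonderful model of $\fA$. It has one boundary divisor $D_W$ for each member $W\ne A$.

\begin{theorem}[Normal form]\label{thm:B}
Let $y\in Y$ lie on exactly the divisors $D_{W_1},\dots,D_{W_m}$, where $W_1\subsetneq\dots\subsetneq W_m\subsetneq W_{m+1}:=A$. Let $t_1,\dots,t_m$ be their local equations. Near $y$, the complex $\nu^*\sE_\beta$ is quasi-isomorphic to
$$\bigoplus_{i}\Big(\cO^{\oplus h^i_A}\ \oplus\ \bigoplus_{l=1}^m\big\{\cO\xrightarrow{\,t_1\cdots t_l\,}\cO\big\}^{\oplus (e_i(W_l)-e_i(W_{l+1}))}\Big)[-i],$$
where each 2-term complex in braces sits in degrees $[0,1]$.
\end{theorem}

The theorem of \cite{GL} identifies $\sE_\beta$ near a point of $A$ with a complex of linear forms, which depends on the cup product (see also \cite{BW}). Theorem \ref{thm:B} says that this dependence disappears locally on $Y$, and only the numbers $h^j_W$ remain. It gives an explicit simultaneous log resolution of all the determinantal ideals of $\sE_\beta$. The closest earlier result is due to Lazarsfeld and Popa \cite{LP}, who treat an isolated point of the higher jump loci and obtain an exact complex of bundles on $\PP^{q-1}$.

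\subsection{Paracanonical systems}
For $\beta=K_X$ the scheme $X_\beta$ is the paracanonical system. Beauville \cite{Be} studied its components for surfaces, in particular whether $|K_X|$ is one of them. Answers in higher dimension, under restrictions on the irregular fibrations of $X$, are given in \cite{LP,MPP}. We prove that the answer depends only on the deformation class, whatever fibrations $X$ has.

\begin{theorem}[Components]\label{thm:C}
In the situation of Theorem \ref{thm:A}, the following hold \'etale locally on $C$.
\begin{enumerate}
\item The irreducible components of $X_{t,\beta}$ are indexed by a set independent of $t$. Each has a resolution of singularities, a projective bundle over a wonderful model, and these resolutions form smooth families over $C$.
\item The fundamental cycles of the reduced components are the Gysin restrictions of cycles on the relative Hilbert scheme.
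\item The intersection of each component with the linear system $|\omega_{X_t}\otimes L_t|$ is irreducible or empty, and its dimension is independent of $t$.
\end{enumerate}
\end{theorem}

Thus the property that $|K_X|$ is a component of the paracanonical system is a deformation invariant. So is the property that it lies in the component dominating $\Pic^0(X)$.

\subsection{Evaluation}
Let $\beta$ be adjoint and $q\ge1$. Write $h^j_P:=h^j(X,\omega_X\otimes L\otimes P)$ and $\chi:=\chi(\omega_X\otimes L)$. Define integers $c_{P,i}$ and $s_{P,i}$ by
\begin{equation}\label{eq:cP}
c_P(x)=\sum_i c_{P,i}x^i:=\prod_{j=2}^n\big(1+(j-1)x\big)^{(-1)^{j-1}h^j_P},\qquad \sum_i s_{P,i}x^i:=\frac1{c_P(x)}.
\end{equation}

\begin{theorem}[Evaluation]\label{thm:D}
Suppose that $\Sigma:=\{P\in A: h^j_P>0\text{ for some }j\ge1\}$ is finite. Then for $k\ge1$,
$$\vc{X_\beta}_k=\sum_{P\in\Sigma}a_k(P)\,H^{\,k+h^0_P-\chi-q}\cap\big[\,|\omega_X\otimes L\otimes P|\,\big],$$
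where $H$ is the hyperplane class and
$$a_k(P):=\sum_{j=1}^{q}(-1)^{k-j+1}\binom{k-1}{j-1}s_{P,j}\,c_{P,q-j}.$$
If the exponent of $H$ is negative, then $a_k(P)=0$.
\end{theorem}

For the canonical class, the hypothesis holds for instance when $X$ has maximal Albanese dimension and a simple Albanese variety. On a surface the formula reduces to that of \cite[Section 5.2]{DG}, and to the identity $\deg[S_{K_S}]^{\rm vir}=(-1)^{\chi(\cO_S)}$ of Chang and Kiem \cite{CK}. The finiteness of $\Sigma$ is needed only for Theorem \ref{thm:D}. We do not give a closed formula without it.

\subsection{Glossary of notation}
Varieties are complex and irreducible.
\begin{itemize}
\item $\sE=\{E^0\to\dots\to E^n\}$: a complex of vector bundles, with differentials $d^i$ and cohomology sheaves $\sh^i(\sE)$.
\item $\PP(E)$: the bundle of lines in a vector bundle $E$, and $H:=c_1(\cO(1))$.
\item $I_s(d)$: the ideal of $s\times s$ minors of $d$, with $I_s(d)=\cO$ for $s\le0$.
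\item $r_i(P)$, $r_i(W)$: the rank of $d^i$ at a point $P$, and at a general point of a subvariety $W$.
\item $W^\circ$: the complement in $W\in\fA$ of the smaller members of $\fA$.
\item $a_+$: the maximum of $a$ and $0$.
\end{itemize}

\section{Virtual cycles of perfect complexes}\label{sec:cycles}

This section adapts \cite[Section 3.1]{DG} to complexes of any length. Let $\sE$ be a complex of vector bundles in degrees $[0,n]$ over a quasi-projective variety $T$. Set
$$\PP(\sE):=\operatorname{Proj}\operatorname{Sym}\sh^0(\sE^\vee).$$
It is the zero scheme in $\PP(E^0)$ of the composition $\cO(-1)\to E^0\to E^1$.

\begin{definition}
A projective birational morphism of varieties $\nu\colon Y\to T$ is \emph{$\sE$-suitable} if the image of each $\nu^*d^i$ is locally free. Equivalently, each $Z^i:=\ker(\nu^*d^i)$ is a subbundle of $\nu^*E^i$.
\end{definition}

To construct one, take the closure of the graph of the generic kernels in a product of Grassmann bundles. For a suitable $\nu$ we have
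\begin{equation}\label{eq:Kclass}
[\sh^i(\nu^*\sE)]=[Z^i]-[\nu^*E^{i-1}/Z^{i-1}]
\end{equation}
in $K$-theory, and $\tau^{\le1}(\nu^*\sE)=\{\nu^*E^0\to Z^1\}$. The scheme $\PP(\nu^*\sE)$ is the zero scheme of a section $\sigma$ of $Z^1(1)$ over $\PP(\nu^*E^0)$. Let $\Z(\sigma)$ be its localized top Chern class (cf. \cite[Section 14.1]{Fu}).

\begin{definition}\label{def:cycle}
For a polynomial $\Phi$ in $H$ and the Chern classes of the $K$-theory classes \eqref{eq:Kclass}, define
$$\vc{\sE}_\Phi:=\nu_*\big(\Phi\cap\Z(\sigma)\big)\in A_*(\PP(\sE)).$$
We write $\vc{\sE}_k$ when $\Phi=c_k\big(-\tau^{\ge2}(\nu^*\sE)(1)\big)$.
\end{definition}

For a 3-term complex, $\vc{\sE}_k$ is the $k$-th refined first cycle of \cite{DG} with $r=1$.

\begin{lemma}\label{lem:indep}
The class $\vc{\sE}_\Phi$ is independent of $\nu$, and depends only on the quasi-isomorphism class of $\sE$.
\end{lemma}
\begin{proof}
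Any two suitable blow ups are dominated by a nonsingular one. If $\mu\colon Y'\to Y$ is a further blow up, the subbundle $\mu^*Z^i$ agrees generically with the kernel of the pulled back differential, so the two are equal. The first claim follows from \cite[Proposition 14.1(d)]{Fu} and the projection formula.

Now take $Y$ nonsingular. By \cite[Proposition 6.1(a), Example 4.2.6]{Fu}, $\Z(\sigma)$ is the part of the expected dimension of
$$c\big(T_Y+\tau^{\le1}(\nu^*\sE)(1)\big)^{-1}\cap c_F\big(\PP(\nu^*\sE)\big),$$
where $c_F$ is Fulton's canonical class (cf. \cite{Si}). Both factors depend only on the quasi-isomorphism class.
\end{proof}

\begin{lemma}\label{lem:special}
Let $T\to C$ be a smooth morphism with connected fibers to a nonsingular curve, and let $\nu\colon Y\to T$ be $\sE$-suitable. Suppose that $Y$ is smooth over $C$, that $Y_t\to T_t$ is a birational morphism of varieties, and that each $d^i$ has the same generic rank on $T_t$ as on $T$. Then
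$$i_t^!\vc{\sE}_\Phi=\vc{\sE|_{T_t}}_\Phi,\qquad\text{where }i_t\colon\{t\}\hookrightarrow C.$$
\end{lemma}
\begin{proof}
The subbundle $Z^i|_{Y_t}$ is killed by $d^i$ and has the rank of the generic kernel on $Y_t$. So it is the kernel. Hence $Y_t$ is suitable, and the bundle $Z^1(1)$, the section $\sigma$ and the classes \eqref{eq:Kclass} all restrict to their counterparts on the fiber. Finally, $i_t^!$ commutes with localized top Chern classes, Chern classes and proper pushforward.
\end{proof}

\section{Linear complexes over abelian varieties}\label{sec:linear}

\subsection{Linear complexes}
Let $A$ be an abelian variety with Lie algebra $V$, and let $\sE$ be a complex of vector bundles on $A$. We identify an analytic neighborhood of $P\in A$ with a neighborhood of $0\in V$ by the exponential map. Let $(\cO,\fm)$ be the analytic local ring at $P$.

Over $\cO$, the complex $\sE$ is the direct sum of a contractible complex and a \emph{minimal} complex $(M,d_M)$, that is, one whose differentials have entries in $\fm$. Let $\delta_P$ be the linear part of $d_M$. We will use the fact that quasi-isomorphic minimal complexes over a local ring are isomorphic.

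\begin{definition}
The complex $\sE$ is \emph{linear} if, for every $P\in A$ and $N\ge2$, the complex $\sE\otimes\cO/\fm^N$ is quasi-isomorphic to a complex of free modules whose differentials are matrices of linear forms on $V$.
\end{definition}

Comparing linear parts, this is the same as asking that $(M,d_M)\cong(M,\delta_P)$ modulo each $\fm^N$.

\begin{lemma}\label{lem:linear}
Let $\sE$ be linear.
\begin{enumerate}
\item For each $P$, and for all $i$ and $s$, we have on a neighborhood of $P$
\begin{equation}\label{eq:ideals}
I_s(d^i)=I_{s-r_i(P)}(\delta^i_P).
\end{equation}
\item Direct summands of $\sE$ in the derived category are linear. So are the restrictions of $\sE$ to translates of abelian subvarieties.
\item Each irreducible component of a rank locus $\{P: r_i(P)\le s\}$ is a translate of an abelian subvariety.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The left hand side is $I_{s-r_i(P)}(d_M^i)$. It agrees with the right hand side modulo every $\fm^N$. By Krull's intersection theorem the stalks at $P$ are equal, and hence the ideals agree near $P$.

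(2) The claim for restrictions is clear. For a summand, work modulo $\fm^N$. Its minimal complex is the image of an idempotent chain endomorphism $p$ of $(M,\delta_P)$. Let $\bar p$ be the constant part of $p$. The linear terms of $p\delta_P=\delta_Pp$ show that $\bar p$ is also a chain map. Then $u:=p\bar p+(1-p)(1-\bar p)$ is a chain map congruent to the identity modulo $\fm$, and $pu=u\bar p$. So the image of $p$ is isomorphic to the image of $\bar p$, which has linear differentials.

(3) This is the argument of \cite{GL}. Let $P$ be a general point of a component $W$. Near $P$ the rank locus equals $W$ and is nonsingular, and by \eqref{eq:ideals} it is a cone with vertex $P$. So it is an open piece of a linear subspace $V_W\subset V$. The invariant vector fields in $V_W$ are therefore tangent to $W$. Thus $W$ is stable under the Zariski closure $B$ of $\exp V_W$. Since $\dim B\ge\dim W$, we get $W=P+B$.
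\end{proof}

\begin{definition}\label{def:adapted}
An arrangement \emph{adapted to $\sE$} is a finite set $\fA$ of translates of abelian subvarieties such that
\begin{enumerate}
\item $\fA$ contains $A$ and the irreducible components of all the rank loci, and
\item the connected components of the intersection of two members are members.
\end{enumerate}
\end{definition}

Every point $P$ lies in a smallest member $W$, and then $P\in W^\circ$. Any component of a rank locus passing through $P$ contains $W$, so $r_i(P)=r_i(W)$. Since $\rk E^j=r_{j-1}(P)+r_j(P)+\dim H^j(\sE|_P)$, the ranks and the dimensions of the cohomology groups determine each other. In the notation of \eqref{eq:e},
\begin{equation}\label{eq:er}
e_i(W)=r_i(A)-r_i(W).
\end{equation}

\subsection{Elementary divisors along arcs}
Fix a linear complex $\sE$, an adapted arrangement $\fA$ and an index $i$. Write $d=d^i$ and $r=r_i$.

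Let $\gamma\colon(\C,0)\to A$ be a holomorphic arc. The matrix $\gamma^*d$ has a Smith normal form over $\C\{t\}$. We call the orders of its nonzero diagonal entries the \emph{exponents} of $\gamma^*d$. They are determined by the orders of the ideals of minors. For $j\ge1$, let $W_j(\gamma)$ be the smallest member $W$ with $\ord_\gamma I_W\ge j$, where $I_W$ is the ideal of $W$. It exists because near $\gamma(0)$ the members form a set of linear subspaces closed under intersection.

The following proposition is the key step.

\begin{prop}\label{prop:arc}
For every arc $\gamma$ and every $j\ge1$, the number of exponents of $\gamma^*d$ that are smaller than $j$ is $r(W_j(\gamma))$.
\end{prop}
\begin{proof}
Let $P=\gamma(0)$ and $W=W_1(\gamma)$. We use descending induction on $\dim W$. Choose a ball $U$ around $P$ on which \eqref{eq:ideals} holds, and such that every member $W'$ meeting $U$ passes through $P$ and meets $U$ in a linear subspace $V_{W'}$. All these subspaces contain $V_W$.

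The rank of $d$ is constant on $W\cap U$. So \eqref{eq:ideals} with $s=r(W)+1$ shows that $\delta:=\delta^i_P$ vanishes on $V_W$. Moreover, \eqref{eq:ideals} shows that for any arc $t\mapsto P+u(t)$ in $U$, whether or not it passes through $P$,
\begin{equation}\label{eq:exps}
\text{the exponents of $d$ are $r(W)$ zeros and the exponents of $\delta(u(t))$.}
\end{equation}

If $\gamma$ lies in $W$, then $\delta$ vanishes along $\gamma$ and $W_j(\gamma)=W$ for all $j$, so the claim holds. This covers the base case $W=A$. Otherwise, write
$$\gamma(t)=P+u_0(t)+t^aw(t),\qquad u_0(t)\in V_W,\quad w(0)\notin V_W,\quad a\ge1.$$
For a small $\epsilon\ne0$, consider the arc
$$\gamma'(t):=P+\epsilon\, w(t)$$
in $U$. Its center is not on $W$, so $W_1(\gamma')\supsetneq W$. Thus the proposition holds for $\gamma'$.

Let $b_1,b_2,\dots$ be the exponents of $\delta(w(t))$. By \eqref{eq:exps} and the linearity of $\delta$, the exponents of $\gamma'^*d$ are $r(W)$ zeros and the $b_l$. Likewise, the exponents of $\gamma^*d$ are $r(W)$ zeros and the $a+b_l$.

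On the other hand, every member $W'$ through $P$ satisfies
$$\ord_\gamma I_{W'}=a+\ord_{\gamma'}I_{W'},$$
because $V_{W'}$ is a linear subspace containing $V_W$. Hence $W_j(\gamma)=W$ for $j\le a$, and $W_{a+j}(\gamma)=W_j(\gamma')$ for $j\ge1$.

For $j\le a$, exactly $r(W)$ exponents of $\gamma^*d$ are smaller than $j$. For $j\geq 1$, the number of exponents of $\gamma^*d$ smaller than $a+j$ equals the number of exponents of $\gamma'^*d$ smaller than $j$. By induction this is $r(W_j(\gamma'))=r(W_{a+j}(\gamma))$.
\end{proof}

\subsection{The wonderful model}\label{sec:wonderful}
We recall the following from \cite{DP} and \cite[Theorems 1.2 and 1.3]{Li}. Let $\fA$ be a finite set of nonsingular closed subvarieties of a nonsingular variety $A$, with $A\in\fA$. Suppose that any two members intersect cleanly, in a disjoint union of members. Blowing up the strict transforms of the proper members in order of increasing dimension gives $\nu\colon Y\to A$ with $Y$ nonsingular, and $\nu$ is an isomorphism over $A^\circ$. The complement of $\nu^{-1}(A^\circ)$ is a simple normal crossings divisor, with one component $D_W$ dominating each proper member $W$. Several of the $D_W$ meet only if the members form a chain, and
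\begin{equation}\label{eq:IW}
I_W\cdot\cO_Y=\cO_Y\Big(-\sum_{W'\subseteq W}D_{W'}\Big).
\end{equation}
We write $Y_W\to W$ for the wonderful model of the members contained in $W$.

\begin{theorem}\label{thm:minors}
Let $\sE$ be linear and $\fA$ adapted to it. For all $i$ and all $s\le r_i(A)$,
\begin{equation}\label{eq:minors}
I_s(\nu^*d^i)=\cO_Y\Big(-\sum_{W\ne A}\big(s-r_i(W)\big)_+D_W\Big).
\end{equation}
\end{theorem}
\begin{proof}
Let $\tilde\gamma$ be an arc in $Y$ not contained in the boundary, and put $\gamma=\nu\circ\tilde\gamma$. Let $m_W$ be the order of contact of $\tilde\gamma$ with $D_W$. For a proper member $W$, \eqref{eq:IW} gives
$$\sum_{W'\subseteq W}m_{W'}=\ord_\gamma I_W=\#\{j\ge1: W_j(\gamma)\subseteq W\}.$$
By induction on $\dim W$, it follows that $m_W=\#\{j: W_j(\gamma)=W\}$.

The order of $I_s(d^i)$ along $\gamma$ is the sum of the $s$ smallest exponents. By Proposition \ref{prop:arc}, exactly $(s-r_i(W_j(\gamma)))_+$ of them are at least $j$. Therefore
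$$\ord_\gamma I_s(d^i)=\sum_{j\ge1}\big(s-r_i(W_j(\gamma))\big)_+=\sum_{W\neq A}\big(s-r_i(W)\big)_+m_W.$$
So the two sides of \eqref{eq:minors} have the same order along $\tilde\gamma$.

Arcs through general points of the $D_W$ show that the left hand side is the product of the right hand side and an ideal $J$. This ideal has order zero along some arc through each point of $Y$. Hence $J=\cO_Y$.
\end{proof}

The next elementary lemma is the diagonalization used by Hu and Li \cite{HL}.

\begin{lemma}\label{lem:diag}
Let $d$ be a matrix of generic rank $r$ over a local domain. Suppose that $I_s(d)=(f_s)$ is principal for all $s\le r$. Then $d$ is equivalent to a diagonal matrix with nonzero entries $f_s/f_{s-1}$ for $1\le s\le r$, where $f_0=1$. In particular, its image is free.
\end{lemma}
\begin{proof}
If $r>0$, one of the entries generates $I_1(d)$. Clearing its row and column brings $d$ to the form $f_1\cdot(1\oplus d')$. Then $I_s(d)=f_1^s\,I_{s-1}(d')$, and we conclude by induction on $r$.
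\end{proof}

\begin{theorem}\label{thm:normal}
If $\sE$ is linear and $\fA$ is adapted to it, then $\nu\colon Y\to A$ is $\sE$-suitable, and $\nu^*\sE$ has the local form of Theorem \ref{thm:B}.
\end{theorem}
\begin{proof}
Suitability follows from Theorem \ref{thm:minors} and Lemma \ref{lem:diag}. Near $y$, choose splittings $\nu^*E^i=Z^i\oplus F^i$. Then $\nu^*\sE$ is the direct sum of the maps $F^i\to Z^{i+1}$, and each has the same ideals of minors as $\nu^*d^i$. We diagonalize them separately. By \eqref{eq:minors},
$$f_s/f_{s-1}=\prod_{l\,:\,r_i(W_l)<s}t_l .$$
This is $1$ for $s\le r_i(W_1)$, and it is $t_1\cdots t_l$ for $r_i(W_l)<s\le r_i(W_{l+1})$. By \eqref{eq:er}, the latter entry occurs $e_i(W_l)-e_i(W_{l+1})$ times. The remaining free summand of $Z^i$ has rank $h^i_A$.
\end{proof}

\section{Hilbert schemes of adjoint divisors}

\subsection{Setup}
Let $\cX\to C$ be a smooth projective family of $n$-dimensional varieties, where $C$ is a nonsingular curve or a point. Let $\cL$ be relatively semiample. After an \'etale base change the family has a section. Let $\cP$ be the Poincar\'e bundle over $\cX\times_C\cA$, normalized along the section, where $\cA:=\Pic^0(\cX/C)$. Let $\pi$ be the projection to $\cA$, and define
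$$\sE:=R\pi_*(\omega_{\cX/C}\otimes\cL\otimes\cP).$$
It is represented by a complex of vector bundles in degrees $[0,n]$, and it commutes with base change. We write $\sE_t$ for its restriction to $A_t=\Pic^0(X_t)$. The relative Hilbert scheme of divisors of class $\beta$ is $\PP(\sE)$ (cf. \cite[Sections 3 and 4]{Kl}). We set
$$\vc{X_{t,\beta}}_k:=\vc{\sE_t}_k .$$

We use semiampleness only through the following lemma.

\begin{lemma}\label{lem:cover}
Locally on $C$, there is a finite morphism $f\colon\cZ\to\cX$, with $\cZ$ smooth over $C$ of relative dimension $n$, such that $\omega_{\cX/C}\otimes\cL$ is a direct summand of $f_*\omega_{\cZ/C}$.
\end{lemma}
\begin{proof}
Fix $t\in C$. Over an affine neighborhood of $t$, some power $\cL^N$ with $N\ge2$ is globally generated. By Bertini's theorem, a general section cuts out a nonsingular, possibly empty, divisor on $X_t$. After shrinking $C$, its zero divisor is smooth over $C$. The associated cyclic cover $\cZ$ is smooth over $C$, and $f_*\omega_{\cZ/C}=\bigoplus_{a=0}^{N-1}\omega_{\cX/C}\otimes\cL^a$.
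\end{proof}

The next proposition is the theorem of Green and Lazarsfeld \cite{GL}, in the formal version of \cite{BW}. We include the short proof.

\begin{prop}\label{prop:GL}
Each complex $\sE_t$ is linear.
\end{prop}
\begin{proof}
We drop $t$ from the notation and write $f\colon Z\to X$ for the cover. By Lemmas \ref{lem:cover} and \ref{lem:linear}(2), it suffices to treat $R\pi_*(\omega_Z\otimes f^*\cP)$ over $\Pic^0(X)$.

Identify $V=H^1(\cO_X)$ with the space of conjugates of holomorphic 1-forms. Fix $P\in\Pic^0(X)$, with its flat unitary connection $\partial+\bar\partial$, and let $R=\cO/\fm^N$. Over $R$ our complex is computed by the Dolbeault complex
$$\big(\mathcal E^{n,\bullet}(Z,f^*P)\otimes R,\ \bar\partial+\xi\wedge\big),$$
where $\xi\in f^*V\otimes V^*$ is the tautological closed $(0,1)$-form.

Since $\partial\xi=0$, the subspace $\partial\mathcal E^{n-1,\bullet}\otimes R$ is a subcomplex. Modulo $\fm$ it is acyclic by the $\partial\bar\partial$-lemma. Filtering by powers of $\fm$ shows that it is acyclic. The quotient is $H^{n,\bullet}_\partial(Z,f^*P)\otimes R$. Again by the $\partial\bar\partial$-lemma, $\bar\partial$ acts on it by zero. So its differential is $\xi\wedge$, which is a matrix of linear forms.
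\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Proposition \ref{prop:GL} and Theorem \ref{thm:normal}.
\end{proof}

\noindent\textbf{Example.} Let $X=C_1\times C_2$, with genera $g_1,g_2\ge2$, and let $L=\cO_X$. The proper members of $\fA$ are $\{0\}$ and the two Jacobians $J_1,J_2$. One finds $e_0(\{0\})=g_1+g_2-1$, $e_1(\{0\})=1$, $e_0(J_1)=g_1-1$ and $e_1(J_1)=0$. At a point of $D_{\{0\}}\cap D_{J_1}$, the minimal form of $d^0$ therefore has $g_2$ entries $t_1$ and $g_1-1$ entries $t_1t_2$. That of $d^1$ has the single entry $t_1$. This agrees with the K\"unneth formula.

\begin{remark}
If $g\colon X'\to X$ is a birational morphism of nonsingular projective varieties and $L'=g^*L$, then $Rg_*(\omega_{X'}\otimes L')=\omega_X\otimes L$. The two complexes on $\Pic^0$ are then quasi-isomorphic. By Lemma \ref{lem:indep}, the Hilbert schemes and all their virtual cycles agree. In particular, the cycles of the canonical class are birational invariants.
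\end{remark}

\subsection{Deformation invariance}\label{sec:family}
Now let $C$ be a curve. Let $\fA_t$ be the smallest arrangement that is adapted to $\sE_t$ and contains $\{0\}$.

\begin{lemma}\label{lem:strata}
After a finite \'etale base change, there is a finite set of closed subvarieties $\cW\subset\cA$ with the following properties. They are smooth over $C$, and any two intersect cleanly in a disjoint union of subvarieties from the set. For every $t$, their fibers $W_t$ are exactly the members of $\fA_t$. The ranks $r_i(W_t)$ are independent of $t$.
\end{lemma}
\begin{proof}
Let $\Delta\subset C$ be a small disc, and put $\mathbb T:=H^1(\cX_\Delta,\mathbb R)/H^1(\cX_\Delta,\Z)$. Each $\lambda\in\mathbb T$ defines a flat unitary line bundle $P_\lambda$ on $\cX_\Delta$. This gives a diffeomorphism $\Delta\times\mathbb T\cong\cA|_\Delta$. It is a group isomorphism on each fiber, and each $\Delta\times\{\lambda\}$ is a holomorphic section.

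Take $\cZ$ as in Lemma \ref{lem:cover}. By the Hodge decomposition with unitary coefficients,
$$\sum_{a+b=m}h^b\big(Z_t,\Omega^a_{Z_t}\otimes f^*P_\lambda\big)=\dim H^m(Z_t,f^*\lambda).$$
The right hand side is independent of $t$, and each term on the left is upper semicontinuous. So each term is constant. The same argument, applied to the direct summands of $f_*\omega_{\cZ/C}$, shows that $h^b(X_t,\omega_{X_t}\otimes L_t\otimes P_\lambda)$ is independent of $t$.

Thus the rank loci of $\sE_t$, viewed in $\mathbb T$, do not depend on $t$. Their irreducible components are the maximal cosets of real subtori that they contain. Hence $\fA_t$ is a fixed set of cosets in $\mathbb T$.

For such a coset $W$, the tangent space of $\Delta\times W$ at a point is the sum of two complex subspaces: the tangent space of $W_t$ and the tangent line of a holomorphic section. So $\Delta\times W$ is a complex submanifold, and it is smooth over $\Delta$. These submanifolds intersect cleanly because the cosets do.

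A finite \'etale base change trivializes the monodromy on the finite set $\fA_t$. The local pieces then glue to connected closed submanifolds $\cW\subset\cA$. Each is the zero section, or an irreducible component of a rank locus of $\sE$, or is obtained from these by repeatedly taking components of intersections. So they are algebraic.
\end{proof}

For each $\cW$, let $\nu\colon\cY_W\to\cW$ be the wonderful model of the members contained in $\cW$, with boundary divisors $\cD_{W'}$.

\begin{theorem}\label{thm:family}
The variety $\cY_W$ is smooth over $C$ with fibers $Y_{W_t}$, and it is $\sE|_{\cW}$-suitable. For every $\Phi$ and every $t\in C$,
$$i_t^!\vc{\sE|_{\cW}}_\Phi=\vc{\sE|_{W_t}}_\Phi .$$
\end{theorem}
\begin{proof}
Each center in the construction of $\cY_W$ is the wonderful model of a smaller member. By induction on the dimension, it is smooth over $C$, and its fibers are the corresponding centers for $W_t$. Blowing up such a center preserves smoothness over $C$ and commutes with restriction to fibers. This proves the first claim. It also shows that $\cD_{W'}$ restricts to $D_{W'_t}$.

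Let $s\le r_i(\cW)$. At the generic point of $\cD_{W'}$, the map $\nu^*d^i$ has rank $r_i(\cW')$. So its $s\times s$ minors vanish there to order at least $(s-r_i(\cW'))_+$. We can therefore write
$$I_s(\nu^*d^i)=J\cdot\cO\Big(-\sum_{\cW'\subsetneq\cW}\big(s-r_i(\cW')\big)_+\cD_{W'}\Big)$$
for some ideal $J$.

Ideals of minors commute with base change. The complex $\sE|_{W_t}$ is linear by Lemma \ref{lem:linear}(2), and the members of $\fA_t$ contained in $W_t$ form an arrangement adapted to it. By Theorem \ref{thm:minors} and the constancy of the ranks, $J$ restricts to the unit ideal on every fiber. Hence $J$ is the unit ideal. By Lemma \ref{lem:diag}, $\cY_W$ is suitable, and Lemma \ref{lem:special} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\cW=\cA$ and $\Phi=c_k(-\tau^{\ge2}(\nu^*\sE)(1))$ in Theorem \ref{thm:family}.
\end{proof}

The pushforwards of these cycles to the smooth proper family $\PP(E^0)\to C$ have locally constant homology classes. This gives the invariance of the integrals stated after Theorem \ref{thm:A}.

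\subsection{Paracanonical systems}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider the members $\cW$ with $h^0_W>0$. Let $K_W:=\ker(\nu^*d^0)$, a bundle of rank $h^0_W$ on $\cY_W$. As in the proof of Lemma \ref{lem:special}, its formation commutes with restriction to fibers. There is a proper morphism
$$g_W\colon\PP(K_W)\to\PP(\sE),$$
whose source is smooth over $C$.

Let $\Gamma_{W,t}\subset X_{t,\beta}$ be the image of the fiber over $t$. Over $W_t^\circ$, the map $g_W$ is an isomorphism onto the reduced preimage of $W_t^\circ$ in $X_{t,\beta}$. So $\Gamma_{W,t}$ is the closure of this preimage, and $g_W$ restricts to a resolution of it. Its dimension is $\dim W_t+h^0_W-1$. The varieties $\Gamma_{W,t}$ are distinct and they cover $X_{t,\beta}$. Hence the irreducible components of $X_{t,\beta}$ are the maximal ones among them.

For (1), we show that the inclusions among the $\Gamma_{W,t}$ do not depend on $t$. A strict inclusion $\Gamma_{W,t}\subsetneq\Gamma_{W',t}$ forces $\cW\subsetneq\cW'$. Given such a pair of members, consider the divisor $\cD_W\subset\cY_{W'}$. Let $N_t$ be the image under $g_{W'}$ of the fiber over $t$ of
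$$\mathcal U:=\PP\big(K_{W'}|_{\cD_W}\big).$$
The divisor $D_{W_t}$ is irreducible and dominates $W_t$, so $N_t$ is an irreducible closed subset of $\Gamma_{W,t}$. By \eqref{eq:IW}, the preimage of $W_t^\circ$ in $Y_{W'_t}$ lies in $D_{W_t}$. Thus $N_t$ and $\Gamma_{W',t}$ have the same points over $W^\circ_t$. It follows that
$$\Gamma_{W,t}\subset\Gamma_{W',t}\iff\dim N_t=\dim\Gamma_{W,t}.$$

Choose relatively ample classes $a$ on $\PP(\sE)$ and $b$ on $\mathcal U$. Then $\dim N_t$ is the largest $m$ for which
$$\int_{\mathcal U_t}(g_{W'}^*a)^m\,b^{\dim\mathcal U_t-m}\ne0 .$$
Since $\mathcal U$ is smooth and projective over $C$, these numbers are independent of $t$. This proves (1).

For (2), $g_W$ is birational onto its image on every fiber, so
$$i_t^!\,g_{W*}[\PP(K_W)]=[\Gamma_{W,t}].$$

For (3), take $\cW$ to be the zero section, so that $W_t^\circ=\{0\}$. If $\cW'$ strictly contains $\cW$, then $\Gamma_{W',t}\cap|\omega_{X_t}\otimes L_t|=N_t$ as sets. We have seen that $N_t$ is irreducible of constant dimension. If $\cW'=\cW$, the intersection is the whole linear system, whose dimension is constant. In the remaining case $\cW'$ is disjoint from $\cW$, and the intersection is empty.
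\end{proof}

\section{Evaluation of the refined cycles}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Outside $\Sigma$ the complex $\sE=\sE_\beta$ has cohomology only in degree $0$, of dimension $\chi$. So $A$ and the points of $\Sigma$ form an adapted arrangement, and $Y$ is the blow up of $\Sigma$. For $P\in\Sigma$, let $D_P\cong\PP^{q-1}$ be the exceptional divisor. Put
$$\xi_P:=[\cO_Y(-D_P)],\qquad x_P:=c_1(\xi_P).$$
The class $x_P$ restricts to the hyperplane class of $D_P$.

We first compute the $K$-theory class of $\tau^{\ge2}(\nu^*\sE)$. On a Zariski neighborhood of $P$, replace $\sE$ by a complex $M$ that is minimal at $P$, so $M^j$ is trivial of rank $h^j_P$. Write $D=D_P$, and let $Z^i$ now denote the kernels for $\nu^*M$. The differentials of $\nu^*M$ vanish along $D$, so they induce a complex
$$\nu^*M^0\to\nu^*M^1(-D)\to\nu^*M^2(-2D)\to\cdots.$$
By Theorem \ref{thm:minors}, its differentials have constant rank near $D$. It is generically exact in positive degrees, and hence exact in positive degrees near $D$. For $i\ge1$, it follows that the image of $\nu^*d^{i-1}$ is $Z^i(-D)$. So near $D$ we have $\sh^i(\nu^*\sE)=Z^i|_D$, and
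\begin{equation}\label{eq:Zi}
[Z^i|_D]=\sum_{j\ge i}(-1)^{j-i}h^j_P\,[\cO_{\PP^{q-1}}(j-i)].
\end{equation}
The pushforward of $[\cO_{\PP^{q-1}}(a)]$ to $Y$ is $\xi_P^a(1-\xi_P)$. Summing over $i\ge2$ with signs gives
$$[\tau^{\ge2}(\nu^*\sE)]=\sum_{P\in\Sigma}\sum_{j\ge2}(-1)^jh^j_P\,\big(1-\xi_P^{\,j-1}\big).$$
In the notation of \eqref{eq:cP}, this yields
$$c\big(-\tau^{\ge2}(\nu^*\sE)(1)\big)=\prod_{P\in\Sigma}c_P\Big(\frac{x_P}{1+H}\Big)^{-1}.$$
Since $x_Px_{P'}=0$ for $P\ne P'$, the part of degree $k\ge1$ is
\begin{equation}\label{eq:ck}
\sum_{P\in\Sigma}\sum_{j=1}^k(-1)^{k-j}\binom{k-1}{j-1}s_{P,j}\,x_P^{\,j}H^{k-j}.
\end{equation}

Next we restrict $\Z(\sigma)$ to $D$. The restriction of $\tau^{\le1}(\nu^*\sE)$ is represented by the zero map $\cO_D^{\oplus h^0_P}\to Z^1|_D$. The target has rank $b:=h^0_P-\chi$. By \eqref{eq:Zi}, its total Chern class is $c_P(x_P)$ modulo $x_P^q$. In particular, $c_{P,i}=0$ for $b<i\le q-1$. Applying Lemma \ref{lem:indep} to this 2-term complex on $D$, we find
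$$x_P\cap\Z(\sigma)=-\sum_{i=0}^{b}c_{P,i}\,x_P^{\,i}H^{b-i}\cap\big[D\times|\omega_X\otimes L\otimes P|\big].$$

Substitute this into \eqref{eq:ck}. Pushing forward along $D\cong\PP^{q-1}$ keeps only the terms with $(j-1)+i=q-1$, that is, $i=q-j$. Each of them carries the power $H^{k+b-q}$, and their coefficients add up to $a_k(P)$. A nonzero term has $j\le k$ and $q-j\le b$, so $k+b-q\ge0$. This completes the proof.
\end{proof}

\noindent\textbf{Example.} Let $X=S$ be a surface as in Theorem \ref{thm:D}, with $L=\cO_S$ and $p_g>0$. For $P\ne0$ we have $h^2_P=0$, so $c_P=1$ and $a_k(P)=0$. At the origin $c_0(x)=(1+x)^{-1}$. Hence
$$\vc{S_{K_S}}_k=(-1)^{k+q-1}H^{k-1}\cap\big[\,|K_S|\,\big].$$
For $k=p_g$ this class has degree $(-1)^{\chi(\cO_S)}$, in agreement with \cite{CK,DG}.

\medskip
\noindent\textbf{Example.} For the canonical class of a threefold, $c_0(x)=(1+2x)(1+x)^{-q}$. So the coefficient $a_k(0)$ depends only on $k$ and $q$. Let $X$ be a nonsingular theta divisor in a principally polarized abelian fourfold. Then $\Sigma=\{0\}$, $q=4$ and $\chi=1$. We have
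$$c_0(x)\equiv1-2x+2x^2\pmod{x^4},\qquad c_0(x)^{-1}\equiv1+2x+2x^2+x^4\pmod{x^5}.$$
The zero-dimensional refined cycle is $\vc{X_{K_X}}_4$, and it has degree $-13$.

\end{document}
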